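\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Circumradius of convex subcomplexes]{The circumradius of convex subcomplexes in spherical buildings of types $F_4$ and $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using semistable configurations and concave piecewise linear functions on the cone over a building, we show that a convex subcomplex of a spherical building of type $F_4$ or $E_6$ is either a subbuilding or lies in a ball of radius $\pi/2$ around one of its points. This answers a question of Kleiner and Leeb for subcomplexes of every dimension in these two types, and strengthens the Center Conjecture for them.
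\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We bound the circumradius of convex subcomplexes in two families of exceptional spherical buildings. We first recall the problem and state the main result, and then describe the two methods used in the proof.

A closed convex subset of a round sphere is either a subsphere or is contained in a hemisphere centered at one of its points. Kleiner and Leeb asked whether the same alternative holds in a spherical building, with subbuildings in place of subspheres (\cite[Question 1.5]{KL06}, see also \cite[Question 1.1]{LRC}). For convex \emph{subcomplexes} this is a metric strengthening of Tits' Center Conjecture, which asserts that a convex subcomplex is a subbuilding or has a point fixed by its stabilizer.

We briefly review what has been published. The Center Conjecture was proved by M\"uhlherr and Tits for the classical types \cite{MT}, by Leeb and Ramos-Cuevas for $F_4$ and $E_6$ \cite{LRC}, and by Ramos-Cuevas for $E_7$ and $E_8$ \cite{RC13}. Balser and Lytchak found fixed points for all convex subsets of dimension at most two which are not buildings \cite{BL}. These theorems do not bound the circumradius. The closest earlier work is that of Ramos-Cuevas \cite{RC14}. He obtained the bound $\pi/2$ for all convex subcomplexes in type $A_n$, for top-dimensional ones in type $D_n$, and for top-dimensional fixed point sets of type-preserving isometries. The following is our main result.

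\begin{theorem}[Circumradius in types $F_4$ and $E_6$]\label{thm-main}
Let $B$ be a spherical building of type $F_4$ or $E_6$, not necessarily thick, and let $C\subset B$ be a nonempty convex subcomplex of any dimension. Then $C$ is a subbuilding, or $C$ is contained in a closed ball of radius $\pi/2$ centered at a point of $C$.
\end{theorem}

As explained in the introduction of \cite{LRC}, in the second case the full isometry group of $C$ has a fixed point. So we also get a new proof of the Center Conjecture in these types. The proof of Theorem \ref{thm-main} has three parts:
\begin{itemize}
\item If $C$ violates the theorem, then it contains a triangle on which the slope function of a semistable configuration vanishes (Proposition \ref{prop-tight}).
\item In type $F_4$ we find a vertex of root type at which this function vanishes, and construct an antipode for it (Theorem \ref{thm-F4} and Proposition \ref{prop-wall}).
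\item In type $E_6$ we mainly use a criterion for the distance to the boundary of $C$, measured in a suitable norm, to be concave (Theorem \ref{thm-depth}).
\end{itemize}

\subsection{Vertices with polar links}
In type $F_4$ the link of a vertex $v$ of root type is a polar space of rank three. We record each point of the cone over $C$ by its image in the tangent cone at $v$. The resulting set need not be convex, but it is closed under three explicit operations (Lemma \ref{lem-rules}). We show that these operations produce an antipode of $v$ unless the set lies in a half-space.

\subsection{Depth functions}
Ramos-Cuevas \cite{RC14} locates a center of a top-dimensional subcomplex as a weighted incenter. We follow this idea, but allow subcomplexes of any dimension and arbitrary invariant norms. The criterion also gives the conclusion of Theorem \ref{thm-main} for subcomplexes of codimension at most one in types $E_7$ and $E_8$ (Corollary \ref{cor-codim}). We do not settle the remaining subcomplexes in those two types, and we do not consider convex subsets which are not subcomplexes.

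\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item $W$, the Weyl group of $B$, acting on a Euclidean space $E$.
\item $K$, the Euclidean cone over $C$, of dimension $n=\dim C+1$.
\item $F\subset E$, the model flat of $K$ (Section \ref{sec-background}).
\item $T_zK$ and $K_z$, the tangent cone of $K$ at $z$ and the cone over the link of its cell.
\item $\log_z\colon K\to T_zK$, the logarithm at $z$, and $\rho_\sigma$, the retraction from a top cell $\sigma$.
\item $Q=\log_vK$, for a vertex $v$ with polar link $\Gamma$ (Section \ref{sec-polar}).
\end{itemize}

\section{Background on convex subcomplexes}\label{sec-background}
In this section $B$ is any spherical building. General references are \cite[Section 3]{KL97} and \cite[Section 2]{LRC}.

We work in the Euclidean cone over $B$. It is a complete CAT(0) space whose apartments are copies of $E$. The cones over closed faces are called \emph{cells}, and a nonzero point of a one-dimensional cell is called a \emph{vertex}. Any two points $x,y$ lie in an apartment, and $x+y$ and $\ip{x}{y}$ do not depend on its choice. The points are \emph{opposite} if $x+y=0$. The function $\ip{z}{\cdot}$ is linear on each cell, and it takes finitely many values on unit vertices. The CAT(0) inequality says that it is concave:
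\[\ip{z}{x+y}\ge\ip{z}{x}+\ip{z}{y}.\]

The cone $K$ over a convex subcomplex is a union of cells closed under addition. We call $K$ a subbuilding if it is the cone over one. This holds exactly when $K$ contains an $n$-dimensional linear subspace of an apartment, and then any two points of $K$ lie in such a subspace of $K$ (see \cite{Serre}, \cite[Section 2]{LRC}).

\begin{definition}
A \emph{pole} of $K$ is a nonzero $h\in K$ with $\ip{h}{y}\ge0$ for all $y\in K$.
\end{definition}

Theorem \ref{thm-main} says that $K$ is a subbuilding or has a pole.

The cells of $K$ of dimensions $n$ and $n-1$ are its \emph{top cells} and \emph{panels}. A point in the relative interior of a top cell is \emph{generic}. By convexity, generic points are dense. A \emph{flat} is the linear span of a top cell in an apartment. If an apartment contains a top cell, then its intersection with $K$ is a convex union of cells inside the corresponding flat. So any two points of $K$ lie in a flat, and all flats are copies of one subspace $F\subset E$. The walls of $E$ which do not contain $F$ cut out the \emph{arrangement} of $K$.

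Let $z\in K$ lie in the relative interior of a cell $\sigma$. Then $T_zK=\operatorname{span}(\sigma)\times K_z$, where $K_z$ is the cone over a convex subcomplex of the link of $\sigma$. We let $\log_zy\in T_zK$ be the initial velocity of $z+sy$, $s\geq 0$. We say that $z$ is \emph{interior} if $K_z$ is a subbuilding (possibly $0$). If $\sigma$ is a top cell we write $\rho_\sigma=\log_z$. This is the usual $1$-Lipschitz retraction to the flat spanned by $\sigma$.

\begin{lemma}\label{lem-interior}
Let $z$ be interior and $x,y\in K$. There is a flat through $z$ and $y$ which is tangent to $\log_zx$ and in which $K$ contains a neighborhood of $z$. In particular $z+y$ is interior, and if $z$ has an opposite in $K$ then $K$ is a subbuilding.
\end{lemma}

\begin{definition}
A hyperplane of the arrangement is a \emph{mirror} if the reflection of $F$ in it is induced by an element of $W$. We let $W_F$ be the group generated by these reflections.
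\end{definition}

These are walls of the induced Weyl group of \cite[Section 2]{LRC}.

\begin{lemma}\label{lem-mirror}\
\begin{enumerate}
\item A panel which lies in three or more top cells spans a mirror.
\item A $W_F$-invariant norm or linear form on $F$ induces one on each flat, and these agree on common top cells.
\item Let $z$ be interior and $a,b\in\log_zK$. Suppose that, in a flat of $T_zK$ containing $a$ and $b$, no mirror strictly separates $z$ from both $a$ and $b$. Then $a+b\in\log_zK$.
\end{enumerate}
\end{lemma}

In (3) the flat of $T_zK$ is identified with a flat through $z$. Both lemmas are proved in Section \ref{sec-proofs}.

\begin{example}\label{ex-mirror}
Let $F$ be the orthogonal complement of a parabolic root subsystem $J$, and let a hyperplane of $F$ correspond to $J'\supset J$. Suppose that $J'$ is obtained from $J$ by enlarging $A_{a-1}\times A_{b-1}$ to $A_{a+b-1}$. A reflection in the hyperplane must exchange two blocks of sizes $a$ and $b$. So the hyperplane is a mirror exactly when $a=b$.
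\end{example}

\section{Tight cells}\label{sec-tight}
Throughout this section $K$ has no pole. We use a variant of the semistable weighted configurations of Kapovich, Leeb and Millson \cite{KLM}.

\begin{definition}
A finite family $(y_i)$ in $K$ is \emph{balanced} if $y_1$ is generic and $g=\sum_i\ip{\cdot}{y_i}$ is nonpositive on $K$. A cell of $K$ is \emph{tight} if $g$ vanishes on it for some balanced family. Points of tight cells are also called tight.
\end{definition}

\begin{lemma}
Balanced families exist. In other words, the origin is tight.
\end{lemma}

\begin{proof}
Let $y_1$ be the sum of the unit vertices of a top cell. Consider finite sets $S\subset K$ containing these vertices and $y_1$. There is $c>0$, independent of $S$, such that $|h|\le c\ip{h}{y_1}$ whenever $h\in K$ is nonnegative on $S$. Put
\[C_S=\{h\in K : |h|\le c,\ \ip{h}{y_1}\ge1,\ \ip{h}{y}\ge0\text{ for }y\in S\}.\]
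In a complete CAT(0) space, a filtering family of nonempty bounded closed convex sets has a common point \cite[Theorem 14]{Monod}. A common point of the $C_S$ would be a pole, so some $C_S$ is empty. For this $S$, no nonzero $h\in K$ is nonnegative on $S$.

Let $D\subset\R^S$ consist of the vectors which are coordinatewise at most $(\ip{h}{y})_{y\in S}$ for some $h\in K$. It is convex by concavity, and it is a finite union of polyhedral cones. It meets $\R^S_{\ge0}$ only in $0$. Hence some linear form with positive coefficients $c_y$ is nonpositive on $D$. The family $(c_yy)_{y \in S}$ is balanced.
\end{proof}

\begin{lemma}\label{lem-local}
If $z$ is tight, then no nonzero $h\in T_zK$ is nonnegative on $\log_zK$. In particular $K_z$ has no pole.
\end{lemma}

\begin{proof}
Suppose that $h$ is nonnegative on $\log_zK$. As $g$ has a maximum at $z$, we have $\sum_i\ip{h}{\log_zy_i}\le0$, so every term is zero. The function $\ip{h}{\log_z\cdot}$ is linear and nonnegative on the top cell of $y_1$, and it vanishes at $y_1$. So it vanishes on that cell. The image of the cell spans a flat of the tangent cone containing $h$. Therefore $h=0$.
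\end{proof}

\begin{proposition}\label{prop-tight}
If $K$ has no pole and is not a subbuilding, then it has a tight cell of dimension at least $3$. In particular, if $n\le2$ then $K$ is a subbuilding or has a pole.
\end{proposition}

\begin{proof}
Let $\sigma$ be a tight cell of maximal dimension, with family $(y_i)$ and function $g$. Define $\pi\colon K\to\operatorname{span}(\sigma)$ by $\ip{\pi y}{z}=\ip{y}{z}$ for $z\in\sigma$. We claim that
\begin{equation}\label{eq-opp}
\pi x+\pi y=0\quad\Longrightarrow\quad x+y=0 .
\end{equation}
Suppose not, and put $g_s=g+s\ip{\cdot}{x}+s\ip{\cdot}{y}$ for $s \geq 0$. This concave function vanishes on $\sigma$, and for large $s$ it is positive at $x+y$. Let $s_0$ be the largest $s$ with $g_s\le0$. For $s>s_0$, concavity shows that $g_s$ is positive somewhere on a cell of $K$ containing $\sigma$, hence at a unit vertex $w\notin\sigma$ of that cell. Only finitely many functions $s\mapsto g_s(w)$ occur, so $g_{s_0}(w)=0$ for one such $w$. Then $\sigma$ and $w$ span a larger tight cell. This proves \eqref{eq-opp}. In particular $\pi$ vanishes only at $0$, so $\dim\sigma\geq 1$.

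We have $\sum_i\pi y_i=0$, and $\pi$ is open at $y_1$. So $\pi(K)$ lies in no closed half-space. If $\dim\sigma=1$, it follows that $-\pi y_1\in\pi(K)$. If $\dim\sigma=2$, the directions in $\pi(K)$ form a connected subset of the circle, because $\pi(z+y)=z+\pi y$ for all $z\in\sigma$. This subset lies in no closed half-circle, so it contains an open arc together with its antipode. In both cases $-\pi x\in\pi(K)$ for some generic $x$. By \eqref{eq-opp} and Lemma \ref{lem-interior}, $K$ is then a subbuilding.
\end{proof}

\section{Vertices with polar links}\label{sec-polar}
In this section $F=\R\times\R^m$ with orthonormal coordinates $(t;y)$. The arrangement consists of the hyperplanes defined by
\[t,\qquad y_i,\qquad y_i\pm y_j,\qquad t\pm y_i,\]
and possibly by all the forms $t\pm y_1\pm\dots\pm y_m$. We consider three cases:
\begin{itemize}
\item \emph{case $B_3$}: $m=2$, without the last forms;
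\item \emph{case $F_4$}: $m=3$, with the last forms;
\item \emph{the wall case}: $F$ is the wall $y_3=0$ of the Coxeter complex of type $F_4$, so $m=2$. Here the hyperplanes $t\pm y_1\pm y_2=0$ correspond to subsystems $A_2\supset A_1$, and are not mirrors.
\end{itemize}

Let $v=(1;0)$ be an interior vertex of $K$. Its link is a possibly weak building of type $B_m$, so it is the flag complex of a polar space $\Gamma$ of rank $m$ \cite[Chapter 7]{Tits}. We have $T_vK=\R\times K_v$. A point $p$, a line $L$ and a plane $M$ of $\Gamma$ are identified with vertices of $K_v$, scaled so that a flag $p\subset L\subset M$ has coordinates
\[p=(1,0,0),\qquad L=(1,1,0),\qquad M=(1,1,1).\]
We write $p\perp r$ if the points $p$ and $r$ are equal or collinear; otherwise they are opposite. Joins of subspaces are written by juxtaposition. We put $Q=\log_vK$. It is a union of cells, and $K$ is a subbuilding as soon as $(-1;0)\in Q$. In computations with two elements of $Q$, we use an apartment of $\Gamma$ containing both.

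\subsection{Three closure properties}
A \emph{root} means a defining form which is positive at $v$. Over the chamber $y_1\ge y_2\ge y_3\ge0$, the roots in case $F_4$ are $t$ and
\begin{align*}
s_1,\dots,s_4&=t-y_1-y_2-y_3,\ \ t-y_1-y_2+y_3,\ \ t-y_1+y_2-y_3,\ \ t-y_1+y_2+y_3,\\
s_5,\dots,s_8&=t+y_1-y_2-y_3,\ \ t+y_1-y_2+y_3,\ \ t+y_1+y_2-y_3,\ \ t+y_1+y_2+y_3,\\
l_1,\dots,l_6&=t-y_1,\ \ t-y_2,\ \ t-y_3,\ \ t+y_3,\ \ t+y_2,\ \ t+y_1.
\end{align*}
No root is negative on the vertices $(1;0)$, $(1;p)$, $(2;L)$, $(3;M)$. Table \ref{tab} lists all other vertices over this chamber. In the wall case one keeps those with $y_3=0$.

\begin{table}[ht]
\centering
\begin{tabular}{lll|lll}
vertex & $s_i<0$ & $l_i<0$ & vertex & $s_i<0$ & $l_i<0$\\ \hline
$(1;M)$ & $1$ & none & $(-1;2p+M)$ & $1$--$4$ & $1$--$3$\\
$(1;L)$ & $1,2$ & none & $(-1;p+L)$ & $1$--$4$ & $1$--$4$\\
$(1;p+L)$ & $1,2$ & $1$ & $(-1;p)$ & $1$--$4$ & $1$--$5$\\
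$(1;2p+M)$ & $1$--$3$ & $1$ & $(-1;M)$ & $1$--$3$, $5$ & $1$--$3$\\
$(0;p)$ & $1$--$4$ & $1$ & $(-1;L)$ & $1$--$6$ & $1$--$4$\\
$(0;L)$ & $1,2$ & $1,2$ & $(-2;L)$ & $1$--$6$ & all\\
$(0;p+M)$ & $1$--$3$ & $1$--$3$ & $(-3;M)$ & $1$--$7$ & all\\
$(0;M)$ & $1$--$3$, $5$ & $1$--$3$ & $(-1;0)$ & all & all
\end{tabular}
\caption{Vertices over a flag $p\subset L\subset M$ and the indices of their negative roots.}\label{tab}
\end{table}

\begin{definition}
A point $p$ of $\Gamma$ is \emph{open} if $(0;p)\in Q$. It is \emph{crossed} if $t<\ip{p}{y}$ for some $(t;y)\in Q$. A maximal subspace $U$ is \emph{good} if $(1;U)\in Q$. In case $F_4$, a line is \emph{good} if all planes through it are good.
\end{definition}

\begin{lemma}\label{lem-rules}
Let $a\in Q$.
\begin{enumerate}
\item[(R1)] If $b$ lies over a common chamber with $a$, and every root negative on $b$ is negative on $a$, then $b\in Q$.
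\item[(R2)] If $b\in Q$, and no root defining a mirror is negative on both $a$ and $b$, then $a+\lambda b\in Q$ for all $\lambda\ge0$.
\item[(R3)] A point $p$ is open exactly when the vertex $(1;p)$ of $K$ adjacent to $v$ is interior. In that case, for each $x\in K$ there is $e\in K$ with $\log_ve=(0;p)$ which lies in a flat with $v$ and $x$. In particular $a+\lambda(0;p)\in Q$ for all $\lambda\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (R1), take a flat containing a preimage of $a$ and the top cell at $v$ given by the chamber. Its intersection with $K$ is cut out by half-spaces of the arrangement, and each of them contains $b$. Property (R2) is Lemma \ref{lem-mirror}(3).

Let $u=(1;p)$. If $\log_ve=(0;p)$ with $e\in K$, then $u=v+e$ is interior by Lemma \ref{lem-interior}. Conversely, if $u$ is interior, that lemma gives a flat through $x$ and the edge $uv$ in which $K$ contains a neighborhood of $u$. The vertex $e=u-v$ of this flat is adjacent to $u$, so it lies in $K$.
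\end{proof}

In case $F_4$, (R1) and Table \ref{tab} show that every line through an open point is good. A line $L$ is also good if $Q$ contains $(0;L)$ or $(1;p+L)$. A point of $Q$ with $t<0$ and $s_5<0$ yields $(-1;M)\in Q$.

\begin{lemma}\label{lem-crossed}\
\begin{enumerate}
\item In case $B_3$, crossed points are open, and a line with two open points consists of open points.
\item In the other two cases, if $r$ is crossed then $(1;r+L)\in Q$ for some line $L\ni r$. If $U$ is a maximal subspace and $t<\ip{U}{y}$ for some $(t;y)\in Q$, then $U$ is good.
\item In case $F_4$, if $p$ is open and $r\ne p$ is a crossed point with $r\perp p$, then $(0;pr)\in Q$. So all points of $pr$ are crossed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in Q$ show that $r$ is crossed. By (R2), $b=(1;r)+\varepsilon a\in Q$. For small $\varepsilon>0$ it lies over a chamber containing $r$, and $l_1(b)<0$. Now (R1) gives the first assertions of (1) and (2). The same argument with $(m;U)$ in place of $(1;r)$ gives the second assertion of (2). If $p$ and $r$ are open points on a line $L$, then $(0;L)\in Q$ by (R3), so all points of $L$ are crossed. This completes (1). For (3), apply (R1) to $b+\lambda(0;p)$ with $\lambda$ large.
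\end{proof}

\begin{lemma}[Descent]\label{lem-descent}
Suppose that $Q$ has a point with $t<0$, and that every point of $\Gamma$ is opposite to an open point. Then $K$ is a subbuilding.
\end{lemma}

\begin{proof}
There are finitely many shapes of cells, so we can choose $(-1;y)\in Q$ with $|y|$ minimal. If $y\ne0$, take a point in the largest subspace of the flag of $y$, and an open point $p$ opposite to it. Then $\ip{y}{p}<0$, and adding $\varepsilon(0;p)$ decreases $|y|$. So $y=0$.
\end{proof}

If $v$ is also tight, Lemma \ref{lem-local} gives a fourth property:
\begin{enumerate}
\item[(R4)] Every nonzero $h\in\R\times K_v$ is negative on some vertex of $Q$.
\end{enumerate}
Taking $h=(1;0)$ and $h=(1;p)$, we see that $Q$ has a vertex with $t<0$, and that every point is opposite to a crossed point. Outside case $B_3$, taking $h=(1;U)$ shows that every maximal subspace is opposite to a good one. In those two cases we also have
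\begin{equation}\label{eq-point}
(-1;p)\in Q\quad\Longrightarrow\quad(-2;L)\in Q\ \text{ for some line }L .
\end{equation}
Indeed, a crossed point opposite to $p$ gives a vertex $(1;-2,1,0)\in Q$. Its negative roots vanish on $(-1;1,0,0)$, so (R2) applies, and $3(-1;1,0,0)+(1;-2,1,0)=(-2;1,1,0)$.

\subsection{Cones of dimension three}

\begin{proposition}\label{prop-B3}
If the arrangement of $K$ is the reflection arrangement of type $B_3$, then $K$ is a subbuilding or has a pole.
\end{proposition}

\begin{proof}
Suppose neither holds. By Proposition \ref{prop-tight} some top cell is tight, and it has a vertex $v=(1;0)$. This vertex is interior by Lemma \ref{lem-local} and the case $n=2$. Crossed points are open, so (R4) and Lemma \ref{lem-descent} give a contradiction.
\end{proof}

\begin{proposition}\label{prop-wall}
In the wall case, $K$ is a subbuilding or has a pole.
\end{proposition}

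\begin{proof}
Suppose neither holds, and let $\sigma$ be a tight top cell. It is one of the two halves into which a hyperplane $t\pm y_1\pm y_2=0$ cuts a chamber of type $B_3$. The cutting panel lies in at least two top cells by Lemma \ref{lem-local}, and in at most two by Lemma \ref{lem-mirror}(1). Each $y_i$ lies in a flat with both of them, so $g$ is linear on their union and both are tight. Thus there is a tight vertex $v=(1;0)$. It is interior as before. By (R4) and (R1), one of the following three cases occurs.

(a) \emph{Some $(-1;p)$ lies in $Q$.} By \eqref{eq-point} we have $(-2;1,1)\in Q$. An opposite good line gives $(1;-1,-1)\in Q$, on which no mirror root is negative. The sum of the two is $(-1;0)$, a contradiction.

(b) \emph{Some $(-1;L)=(-1;1,1)$ lies in $Q$.} A crossed point outside $L$ gives $b=(1;-2,\pm1)\in Q$. The only mirror root negative on $b$ is $t+y_1$, which vanishes on $(-1;1,1)$. So $(-1;1,1)+\varepsilon b\in Q$. This point has $t+y_1<0$, so (R1) gives $(-1;0,1)\in Q$, and we are in case (a).

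(c) \emph{All vertices of $Q$ with $t<0$ have the form $a=(-1;p+L)=(-1;2,1)$.} Here $p$ is open by (R1). If another point were open, (R3) would give one of $(-1;2,2)$, $(-1;2,0)$, $(-1;1,1)$, and (R1) would lead to (a) or (b). So $p$ is the only open point. Now $h=(2;p)$ can be negative only on a vertex $(0;-1,\pm1)$, so $Q$ contains such a vertex. If it is $(0;-1,-1)$, then adding it to $a$ by (R2) gives case (a). Otherwise $(1;-1,1)\in Q$ by (R1). Then $2a+(1;-1,1)=(-1;3,3)\in Q$ by (R2), and (R1) gives case (b).
\end{proof}

\section{Buildings of type $F_4$}\label{sec-F4}
In this section we are in case $F_4$ and $v$ is interior.

\subsection{Producing open points}

\begin{lemma}\label{lem-surround}
Let $r$ be a crossed point of a plane $M$. Suppose that two lines of $M$ through $r$ are good, and that some good plane meets $M$ exactly in $r$. Then $r$ is open.
\end{lemma}

\begin{proof}
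Let $u=(1;r)=(1;1,0,0)$. The cone $K_u$ is in case $B_3$, with coordinates proportional to $(t-y_1;\,y_2+y_3,\,y_2-y_3)$. The direction of $v$ is an interior vertex of $K_u$. The points of the associated polar space are the planes of $\Gamma$ through $r$, and two of them are opposite when they meet only in $r$. A good plane through $r$ is an open point of this polar space. Since $r$ is crossed, the first coordinate takes a negative value.

Every plane $M_0\ni r$ meets some good plane only in $r$. This is clear if $M_0=M$ or $M_0\cap M=\{r\}$. If $M_0\cap M$ is a line, take a different good line of $M$ through $r$, and a plane other than $M$ containing it. So $K_u$ is a subbuilding by Lemma \ref{lem-descent}, and $r$ is open by (R3).
\end{proof}

\begin{corollary}\label{cor-plane}
Suppose that $(-1;M)\in Q$. If a good plane meets $M$ in a single point, then that point is open. If $L\not\subset M$ is a good line, then $M\cap L^\perp$ contains an open point, which can be taken to be $M\cap L$ when this is nonempty.
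\end{corollary}

\begin{proof}
By (R1), $(0;L')\in Q$ for every line $L'\subset M$. So all lines of $M$ are good and all its points are crossed, and Lemma \ref{lem-surround} gives the first assertion. If $L$ meets $M$ in a point, then all but one of the planes through $L$ meet $M$ only in that point. If $L$ misses $M$, use the plane spanned by $L$ and the point $M\cap L^\perp$.
\end{proof}

\subsection{Constructing an opposite vertex}
From now on $v$ is also tight.

\begin{lemma}\label{lem-step1}
There is a plane $M$ with $(-1;M)\in Q$.
\end{lemma}

\begin{proof}
Suppose not. Then no point of $Q$ has both $t<0$ and $s_5<0$, where $s_5$ is evaluated after ordering the $|y_i|$. By \eqref{eq-point} and Table \ref{tab}, the vertices of $Q$ with $t<0$ have the form $(-1;2p+M)$ or $(-1;p+L)$. By (R4) and (R1) there is one of the first form, say $a=(-1;2p+M)=(-1;3,1,1)$, and $p$ is open. If another point were open, (R3) would give $(-1;3,\pm2,1)$ or $(-1;1,1,1)$, up to exchanging $y_2$ and $y_3$. These have $s_5<0$. So $p$ is the only open point, and every vertex with $t<0$ involves the same $p$.

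Suppose that $(0;L')\in Q$ and $\ip{p}{L'}<0$. We may take $L'=(-1,\pm1,0)$. With the minus sign, (R2) gives $a+2(0;L')=(-1;1,-1,1)\in Q$. With the plus sign, $b=(1;-1,1,1)\in Q$ by (R1), and (R2) gives $a+\varepsilon b\in Q$, where $s_5=-2\varepsilon$. Both are excluded. In any apartment containing it, a vertex $(0;r+M')$ or $(0;M')$ of $Q$ is a positive combination of vertices $(0;L')$ of $Q$. Hence $\ip{p}{y}\ge0$ for every vertex $(0;y)$ of $Q$.

It follows that $(3;p)$ can be negative only on a vertex $a'=(-1;p+L)$, and that $(2;p)$ can be negative only on a vertex $b'=(1;2r+M')$ with $r$ opposite to $p$. By (R4) both occur. We may write $a'=(-1;2,1,0)$ and $b'=(1;-3,\pm1,1)$. The roots negative on $b'$ are among $t+y_1$ and $t+y_1\pm y_2\pm y_3$, and these are nonnegative on $a'$. So $a'+\varepsilon b'\in Q$. This point has $t<0$ and $s_5<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-step2}
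There is a line $L$ with $(-1;L)\in Q$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq-point} and (R1), the vertices of $Q$ with $t<0$ have the form $(-1;M')$, $(-1;2p+M')$ or $(-1;p+L)$. In the last two forms $p$ is open. Fix $a=(-1;M)=(-1;1,1,1)\in Q$. We record three facts.

\begin{enumerate}
\item[(i)] If $(-1;M')\in Q$, then $M'$ contains all open points. Otherwise (R3) gives $(-1;1,1,0)\in Q$.
\item[(ii)] If $(-1;p+L)\in Q$, then $L^\perp$ contains all open points. They are collinear with $p$ by (i). So otherwise (R3) gives $(-1;2,0,0)\in Q$, and (R1) gives $(-1;p)\in Q$.
\item[(iii)] If $(0;L)\in Q$, then $L$ meets $M$. Otherwise (R2) gives $a+(0;-1,-1,0)=(-1;0,0,1)\in Q$.
\end{enumerate}
Let $X\subset M$ be the span of the open points. In each case below we reach a contradiction. As in the previous proof, among vertices with $t=0$ only $(0;p)$ and $(0;L)$ need to be tested.

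\emph{$X$ is a point.} Take a crossed point $r$ opposite to $X$. It lies on a good line by Lemma \ref{lem-crossed}(2). Corollary \ref{cor-plane} then gives an open point collinear with $r$, which is impossible.

\emph{$X$ is a line.} We show that $h=(2;X)$ is nonnegative on all vertices of $Q$, contrary to (R4). For $t<0$ this follows from (i) and (ii), and from $\ip{X}{2p+M'}\ge2$ for $p\in X$. If $(0;L)\in Q$, then by (iii) and Corollary \ref{cor-plane} the line $L$ lies in $M$ or meets $X$, so $\ip{X}{L}\ge0$. For $t>0$, the function $h$ can be negative only on $(1;r+L)$ with $L$ opposite to $X$, or on $(1;2r+M')$ where $M'$ contains such a line through $r$. In both cases that line is good. But by Corollary \ref{cor-plane} no good line is opposite to $X$.

\emph{$X=M$ or $X=\emptyset$.} We show that $h=(3;M)$ is nonnegative on all vertices of $Q$. For $t=0$ this follows from (i) and (iii). For $t>0$ the only possible exception is $b=(1;-3,-1,-1)$. In that case (R2) gives $a+b=(0;-2,0,0)\in Q$, contradicting (i).

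It remains to consider $t<0$. If $X=\emptyset$, only vertices $(-1;M')$ occur. The lines of $M'$ are good, so $M'=M$ by Corollary \ref{cor-plane}. If $X=M$, then $h$ vanishes on the vertices $(-1;M')$ and $(-1;p+L)$ by (i) and (ii). It is nonnegative on $(-1;2p+M')$ unless $M'\cap M=\{p\}$. In that case choose a second open point, and coordinates in which it is $(0,1,0)$ and the vertex is $(-1;3,-1,-1)$. By (R3) we get $(-1;3,2,-1)\in Q$, and by (R1) we get $(-1;1,1,-1)\in Q$. This contradicts (i).
\end{proof}

\begin{lemma}\label{lem-step3}
Every point of $\Gamma$ is opposite to an open point.
\end{lemma}

\begin{proof}
Let $(-1;L)\in Q$. By (R1), $(-1;M)\in Q$ for every plane $M\supset L$, so all lines in these planes are good. Take two such planes, and apply Corollary \ref{cor-plane} to one of them and the lines of the other. This shows that all points of $L$ are open.

Given a plane $M_0\supset L$, choose a good plane opposite to it. That plane contains exactly one point $q$ of $L^\perp$, and meets $Lq$ only in $q$. So $q$ is open, and $q\notin M_0$. Doing this twice, we find open points $q,q'$ such that $M=Lq$ and $M'=Lq'$ are distinct planes. A point collinear with all open points lies in $M\cap M'=L$. So it suffices to treat a point $p\in L$.

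Let $r$ be a crossed point opposite to $p$, and let $o$ be the point of $L$ collinear with $r$. By Lemma \ref{lem-crossed}(3) there is $f\in K$ with $\log_vf=(0;or)$. By (R3) there is a vertex $e\in K$ adjacent to $f$ with $\log_ve=(0;o)$. Let $\mathcal S$ be the set of lines $\ell\ni o$ such that some vertex of $K$ adjacent to $e$ has logarithm $(0;\ell)$. Then $or\in\mathcal S$. Applying (R3) with $x=e$ shows that $L$, $oq$ and $oq'$ lie in $\mathcal S$.

Take $o=(1,0,0)$. The cone $K_e$ is in case $B_3$, with coordinates $(t;y_2,y_3)$. The direction of $v$ is an interior vertex of $K_e$, because the open segment $ve$ consists of interior points. The apartments through this segment identify the points and lines of the associated polar space with the lines and planes of $\Gamma$ through $o$. The open points correspond to $\mathcal S$. So by Lemma \ref{lem-crossed}(1), if a plane contains two lines of $\mathcal S$, then all its lines through $o$ belong to $\mathcal S$.

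This applies to $M'$, and then to the plane $M''$ spanned by $r$ and $r^\perp\cap M'$. Hence the line $\ell=q^\perp\cap M''$ lies in $\mathcal S$. It is not contained in $M$, since $M''\cap L^\perp=r^\perp\cap M'$ is not. Therefore $N=\ell q$ is a plane with $N\cap M=oq$. The points of $\ell$ are crossed. By Lemma \ref{lem-crossed}(3), applied to $q$, so are all points of $N$.

Choose $s\ne o$ on the line $N\cap q'^\perp$. The lines $so$ and $sq$ are distinct and good. A plane which contains $sq'$ but not $o$ is good, and meets $N$ only in $s$. So $s$ is open by Lemma \ref{lem-surround}. Finally $s$ is collinear with $o$ and $q$, and it does not lie in $M$. Hence it is opposite to $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main} in type $F_4$}

\begin{theorem}\label{thm-F4}
If $B$ has type $F_4$, then $K$ is a subbuilding or has a pole.
\end{theorem}

\begin{proof}
The Coxeter complex has an isometry which exchanges the two classes of walls, and the two classes of vertices of root type. For $n\le2$ we use Proposition \ref{prop-tight}. For $n=3$ we may assume that $F$ is the wall $y_3=0$, and we use Proposition \ref{prop-wall}.

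Let $n=4$, and suppose that $K$ has no pole and is not a subbuilding. There is a tight cell with at least three vertices. Two of the four vertices of a chamber have root type, so we may choose coordinates in which $v=(1;0)$ is tight. By Lemma \ref{lem-local} and Proposition \ref{prop-B3}, $v$ is interior. Now Lemmas \ref{lem-step3} and \ref{lem-descent} show that $K$ is a subbuilding, a contradiction.
\end{proof}

\section{Depth functions and buildings of type $E_6$}\label{sec-E6}

\subsection{Two criteria}
In this subsection $B$ is any spherical building.

\begin{theorem}[Concavity of the depth]\label{thm-depth}
Suppose that $F$ has a $W_F$-invariant norm with the following property. For each hyperplane $\ker\alpha$ of the arrangement and each mirror $H\ne\ker\alpha$, the form $\alpha$ attains its maximum on the unit ball at a point of $H$. Then $K$ is a subbuilding or has a pole.
\end{theorem}

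\begin{proof}
Suppose that $K$ is not a subbuilding, and give each flat the norm from Lemma \ref{lem-mirror}(2). A \emph{boundary panel} is a panel $\beta$ which lies in only one top cell $\sigma_\beta$. There is one, since otherwise a minimal gallery could be continued in $K$ until it joins two opposite top cells. Let $\alpha_\beta$ be the form of dual norm one which vanishes on $\beta$ and is nonnegative on $\sigma_\beta$. Put
\[f_\beta=\alpha_\beta\circ\rho_{\sigma_\beta},\qquad d=\min_\beta f_\beta .\]
By convexity $f_\beta\ge0$ on $K$, and by Lemma \ref{lem-interior} $f_\beta>0$ at interior points. On each cell $d$ is a minimum of linear forms taken from a fixed finite set.

We claim that $d$ is concave. By continuity it suffices to consider segments which meet only the relative interiors of top cells and panels. So let $z$ be in the relative interior of a panel $\tau$ shared by top cells $\sigma_1\ne\sigma_2$. We need a boundary panel $\beta'$ such that $f_{\beta'}(z)=d(z)$ and $f_{\beta'}$ is linear on $\sigma_1\cup\sigma_2$. Choose $\beta$ with $f_\beta(z)=d(z)$. If $\tau$ lies in only two top cells, then both lie in a flat with $\sigma_\beta$, and we take $\beta'=\beta$.

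Otherwise $\tau$ spans a mirror. Write $\rho=\rho_{\sigma_\beta}$. By hypothesis there is a vector $u$ of norm one in the span of $\rho(\tau)$ with $\alpha_\beta(u)=1$. We lift the path $\rho(z)-su$ to $K$, starting at $z$. By Lemma \ref{lem-interior} the lift can be continued through any interior point, and it meets finitely many cells. As $f_\beta$ decreases at unit rate, the lift reaches a non-interior point $z'$ at some time $s\le d(z)$. The lift is a geodesic, because $\rho$ is $1$-Lipschitz and preserves its length. Thus $\|z-z'\|\le d(z)$. The lift starts inside $\tau$, so in a flat containing $\sigma_1$ and $z'$ the point $z'$ lies on the hyperplane $H$ spanned by $\tau$.

In this flat, let $\delta\subset K$ be the top cell at $z'$ which points towards $\sigma_1$. It has a panel in $H$. So there is a minimal gallery around $z'$, from $\delta$ to the opposite cell, which crosses $H$ only in its last step. We lift this gallery to $K$ along $\rho_{\sigma_1}$ for as long as possible. As $z'$ is not interior, the lift is stopped by a boundary panel $\beta'\ni z'$. The image of $\sigma_{\beta'}$ lies on the same side of $H$ as $\sigma_1$. Hence segments from $z$ to the interior of $\sigma_{\beta'}$ start in $\sigma_1$, and a flat containing $\sigma_{\beta'}$ and $\sigma_2$ contains $\sigma_1$. So $f_{\beta'}$ is linear on $\sigma_1\cup\sigma_2$. Also $f_{\beta'}(z)\le\|z-z'\|\le d(z)$. This proves the claim.

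Let $h$ maximize $d$ on the Euclidean unit sphere of $K$. For $y\in K$, concavity gives $d(h+\varepsilon y)\ge d(h)>0$. Hence $|h+\varepsilon y|\ge1$ for all $\varepsilon>0$, and $\ip{h}{y}\ge0$. So $h$ is a pole.
\end{proof}

In the simply laced case we normalize the roots of $W$ to have square length $2$. The \emph{root norm} is $\|u\|=\max_\gamma|\ip{\gamma}{u}|$, where $\gamma$ runs over these roots.

\begin{corollary}\label{cor-codim}
If $B$ is simply laced and $\dim F\ge\dim E-1$, then $K$ is a subbuilding or has a pole.
\end{corollary}

\begin{proof}
By Example \ref{ex-mirror}, a mirror $H$ is the orthogonal complement of one root or of two orthogonal roots. Let $\alpha$ be a root whose projection $\bar\alpha$ to $H$ is nonzero. Then $|\bar\alpha|^2\in\{1,\frac32,2\}$. For every root $\gamma$ the number $\ip{\gamma}{\bar\alpha}$ lies in $\frac12\mathbb Z$, and
\[|\ip{\gamma}{\bar\alpha}|\le\sqrt2\,|\bar\alpha|<|\bar\alpha|^2+\tfrac12 .\]
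So $u=\bar\alpha/|\bar\alpha|^2\in H$ satisfies $\|u\|=\ip{\alpha}{u}=1$, and Theorem \ref{thm-depth} applies to the root norm.
\end{proof}

\begin{proposition}\label{prop-split}
Suppose that $W_F$ fixes a nonzero vector $w\in F$, and that $K$ has no pole. Then $K$ is isometric to $T_zK$, where $z \in K$ corresponds to $w$ in every flat through $z$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-mirror}(2), the form $\ip{w}{\cdot}$ defines a function $\lambda$ on $K$ which is linear on flats. Suppose that $\pm\lambda$ takes a positive value. Let $z_\pm$ be a maximizer of $\pm\lambda$ on the unit sphere, multiplied by the maximal value. The first variation gives $\ip{z_\pm}{y}\ge\pm\lambda(y)$ for all $y\in K$. As there is no pole, $\lambda$ takes both signs. By concavity $z_++z_-$ is nonnegative on $K$, so $z_++z_-=0$ and both inequalities are equalities. Thus $z=z_+$ corresponds to $w$. Also every point of the subcomplex lies on a geodesic of length $\pi$ between the directions of $z_+$ and $z_-$. The union of all such geodesics in $B$ is the suspension of the link \cite[Section 3.10]{KL97}, and the assertion follows.
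\end{proof}

\subsection{Proof of Theorem \ref{thm-main} in type $E_6$}
Write $F=J^\perp$ for a parabolic subsystem $J$. By Proposition \ref{prop-tight} we may assume that $J$ has rank at most three. It is then determined up to conjugacy by its type, which is one of
\[\emptyset,\quad A_1,\quad A_2,\quad A_1^3,\quad A_2A_1,\quad A_3,\quad A_1^2 .\]
The first two types are covered by Corollary \ref{cor-codim}. For the others we identify the mirrors using Example \ref{ex-mirror}.

\emph{Type $A_2$.} A mirror $H$ corresponds to a subsystem $A_1A_2$. Place it in $A_1\times A_5\subset E_6$, with $A_2$ acting on the first three of the six coordinates of $A_5$. One orbit of minuscule weights of $E_6$ contains the weights $e_i+e_j$ of $A_5$. The three with $4\le i<j\le6$ span $H$, and every root takes only the values $0,\pm1$ on them. So a root which does not vanish on $H$ takes the value $1$ at a point of $H$ of root norm one. Theorem \ref{thm-depth} applies.

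\emph{Type $A_1^3$.} Place $J$ in the factor $A_5$ of $A_1\times A_5$, as three blocks of size two. The roots of $E_6$ outside $A_1\times A_5$ are the weights of $\mathbb C^2\otimes\Lambda^3\mathbb C^6$. So $F$ has coordinates $(x;y_1,y_2,y_3)$ with $\sum y_i=0$, in which the arrangement is defined by
\[x,\qquad y_i-y_j,\qquad x+y_i-y_j .\]
The last hyperplanes correspond to $A_2A_1^2$ and are not mirrors. Use the norm $|x|+\max_{i,j}|y_i-y_j|$. Each listed form has dual norm one. The forms involving $x$ take the value $1$ at $(1;0)$, which lies on all mirrors $y_i=y_j$. The forms involving $y_i-y_j$ take the value $1$ at the two unit vectors with $x=0$, $y_i-y_j=1$ and $y_k\in\{y_i,y_j\}$. So Theorem \ref{thm-depth} applies.

\emph{Type $A_2A_1$.} The possible larger subsystems are $A_2A_1^2$, $A_2^2$, $A_3A_1$ and $A_4$, and only the first gives a mirror. So the normals of the mirrors are roots orthogonal to $J$. These form a system of type $A_2$, while $\dim F=3$. Hence $W_F$ fixes a nonzero vector. If $K$ has no pole, Proposition \ref{prop-split} shows that $K$ is the product of a vector space and a cone $K_z$ of dimension at most two. The latter has no pole, so it is a subbuilding, and so is $K$.

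\emph{Types $A_3$ and $A_1^2$.} Take $J=D_3$ or $J=D_2$ inside $D_5\subset E_6$, and let $w$ span $D_5^\perp$. A root outside $D_5$ generates with $J$ a system of type $A_4$ or $A_2A_1$, so it does not define a mirror. Hence $W_F$ fixes $w$. If $K$ has no pole, Proposition \ref{prop-split} gives $K\cong\R\times K_z$, where $K_z$ has no pole. For $J=D_3$ the cone $K_z$ has dimension two. For $J=D_2$ its arrangement is the restriction of the arrangement of $D_5$ to three coordinates, which has type $B_3$. By Propositions \ref{prop-tight} and \ref{prop-B3}, $K_z$ is a subbuilding, and so is $K$. \qed

\begin{remark}
Theorem \ref{thm-depth} cannot replace Section \ref{sec-F4}. Its hypothesis says that a defining form $\alpha$ has the same dual norm as $\frac12(\alpha+s\alpha)$, for the reflection $s$ in any other mirror. In a subsystem of type $B_2$ this gives $\|y_1+y_2\|=\|y_1\|=\frac12\|y_1+y_2\|$, which is impossible.
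\end{remark}

\section{Proofs for Section \ref{sec-background}}\label{sec-proofs}

\subsection*{Proof of Lemma \ref{lem-interior}}
Choose an $n$-dimensional linear subspace $F'\subset T_zK$ containing $\log_zx$ and $\log_zy$. Let $\delta$ and $\delta^-$ be top cells at $z$ whose germs are opposite in $F'$, with $\log_zy$ in the germ of $\delta$. For generic $a\in\delta$ and small $\varepsilon>0$, the point $y+\varepsilon a$ lies in a top cell containing $y$. Take an apartment containing that cell and $\delta^-$. It contains the ray $z+s(y+\varepsilon a)$, which starts in the interior of $\delta$. So it contains $\delta$. Since $F'$ is the convex hull of the two germs, the apartment contains a neighborhood of $z$ in $F'$. This gives the required flat.

Adding $y$ to the neighborhood shows that $z+y$ is interior. If $z+y=0$, this says that $K$ is a subbuilding. \qed

\subsection*{Proof of Lemma \ref{lem-mirror}}
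(1) Any two top cells at a panel lie in a common flat, so they give opposite vertices in the link of the panel. Three pairwise opposite vertices have the same type. Hence an element of $W$ fixes the panel and carries one side of it in $F$ to the other. It acts on $F$ as the reflection in the panel.

(2) Fix a top cell $\sigma$, and pull the norm or form back by $\rho_\sigma$ to each top cell. On two adjacent top cells, $\rho_\sigma$ is either linear or folds one onto the other. In the second case the top cell at their common panel which points towards $\sigma$ is a third one, so the fold is along a mirror. In both cases the two pullbacks extend to the same norm or form on a flat containing the two cells. The top cells of $K$ in a flat are connected by galleries, which proves (2).

(3) Write $a=\log_zx$ and $b=\log_zy$. In the given flat choose a top cell $\sigma$ at $z$ whose germ contains $a+b$. No mirror through $z$ separates $\sigma$ strictly from both $a$ and $b$. So with $\rho=\rho_\sigma$, no mirror at all separates $\sigma$ strictly from both $\rho(x)=a$ and $\rho(y)=b$. It suffices to show that $\rho(x+y)=a+b$. Indeed, this point lies in the germ of $\sigma$, so then $\log_z(x+y)=a+b$.

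Adding small generic points of $\sigma$ to $x$ and $y$ preserves the hypothesis. So by continuity we may assume that $x$ and $y$ are generic, and that the segment $xy$ meets only the relative interiors of top cells and panels. Let $N(x,y)$ be the number of mirrors separating $x$ from $y$ in a common flat. Retracting from the top cell of $x$ shows that every gallery from $x$ to $y$ crosses at least $N(x,y)$ panels which span mirrors. Hence
\[N(x,y)\le N(x,\sigma)+N(\sigma,y).\]
By hypothesis the right side is the number of mirrors separating $\rho(x)$ from $\rho(y)$. The image of the segment must cross all of these, and it meets only $N(x,y)$ panels which span mirrors. So it folds at none of them. By the proof of (2) it cannot fold anywhere else. Therefore $\rho$ is linear along the segment. \qed

\end{document}
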